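\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\Bq}{\dot B^{n/2}_{2,q}}

\begin{document}

\title{A converse to the small energy theorem for wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all systems $g(u)\de^2u+B(u)(\de u,\de u)=0$ in two space dimensions, we show that wave maps into Riemannian manifolds are the only ones for which small energy controls the higher Sobolev norms. The corresponding estimate fails below $H^{7/4}$ whenever the null condition is violated. It fails below $H^{5/4}$ whenever an antisymmetric null form is present, and in the energy space whenever the underlying connection is not a Levi-Civita connection. In the last case we prove, in every dimension $n\ge2$, norm inflation and instantaneous loss of the critical regularity $H^{n/2}$.
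\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a connected manifold of dimension $d$, and let $\Gamma$ be the Christoffel symbols of a torsion free connection on $N$. For maps $u:\R\times\R^n\to N$, $n\geq2$, consider the system
\begin{equation}\label{wm}
 \square u+\Gamma(u)(\de_\alpha u,\de^\alpha u)=0 .
\end{equation}
Here $\square=\de_t^2-\Delta$, and indices are raised with $g_0=\mathrm{diag}(1,-1,\dots,-1)$. If the connection is the Levi-Civita connection of a Riemannian metric, this is the \emph{wave map system}. It belongs to a much larger family with the same scaling, namely the systems given in the charts of $N$ by
\begin{equation}\label{gen}
 g^{\alpha\beta}(u)\de_\alpha\de_\beta u+B^{\alpha\beta}(u)(\de_\alpha u,\de_\beta u)=0 .
\end{equation}
Here $g$ is a smooth function on $N$ with values in the symmetric matrices of signature $(+,-,\dots,-)$, and $g^{00}>0$. The $B^{\alpha\beta}(u)$ are bilinear maps $\R^d\times\R^d\to\R^d$, smooth in $u$, and normalized by $B^{\alpha\beta}(X,Y)=B^{\beta\alpha}(Y,X)$. For all these systems the critical space is $H^{n/2}\times H^{n/2-1}$. When $n=2$ this is the energy space.

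The results closest to our subject are the following.
\begin{itemize}
\item For equations of the form \eqref{gen}, local well posedness in $H^s$ holds for $s>7/4$ if $n=2$ and for $s>2$ if $n=3$ \cite{SmT}. For semilinear systems built from null forms the exponents improve to $5/4$ and $3/2$ \cite{Z,KM}, and for \eqref{wm} to $n/2$ (see \cite{KS}). These results make no use of a metric on $N$. Neither does Tataru's small data theorem for \eqref{wm} in $\dot B^{n/2}_{2,1}$ \cite{Ta1}.
\item Counterexamples above the critical exponent are known for particular equations and families, starting with Lindblad \cite{L1,L2}; see also \cite{EL,LW}. The exponent $5/4$ is known to be the limit of the iteration method \cite{Z,GN}.
\item In the critical Sobolev space, wave maps with small data are globally regular. This is due to Tao \cite{Tao} for spheres and to Tataru \cite{Ta2} for all closed targets; see also \cite{KR,ShS,Kr}. The proofs remove part of the nonlinearity by an orthogonal change of frame.
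\item D'Ancona and Georgiev \cite{DG} proved that the solution operator is not uniformly continuous in the critical norms. They observed that this defect is shared by the systems \eqref{wm} whether or not $\Gamma$ comes from a metric. For $d=1$, Nakanishi and Ohta \cite{NO} obtained ill posedness in $B^{n/2}_{2,q}$, $q>1$, by a mechanism that rests on incomplete geodesics.
\end{itemize}

Thus the failure of uniform continuity does not distinguish wave maps from other systems, whereas the proofs of critical well posedness rely on their geometry. We ask how much of this geometry is necessary. In two space dimensions we shall see that all of it is.

Given an embedding $N\subset\R^m$, write $\|u[t]\|_s=\|\de u(t)\|_{H^{s-1}}$, where $\de=(\de_t,\nabla_x)$. We call Cauchy data \emph{classical} if they are smooth and equal to $(p,0)$ outside a compact set, for some $p\in N$. For $\sigma,s\ge1$ consider the following property.

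\medskip\noindent
$(P_{\sigma,s})$\quad \emph{For some embedding of $N$ and some $\ep,T,C>0$, all classical data with $\|u[0]\|_\sigma\le\ep$ have a smooth solution on $[0,T]\times\R^n$, and}
\[
 \|u[t]\|_s\le C\|u[0]\|_s,\qquad 0\le t\le T .
\]

The theorem of Tao and Tataru (\cite[Theorem 1]{Tao}, \cite{Ta2}) includes the following statement. Let $N$ be a closed, isometrically embedded Riemannian manifold. Then classical data with $\|\de u(0)\|_{\dot H^{n/2-1}}$ small have a global smooth wave map evolution, and
\begin{equation}\label{TT}
 \sup_t\|\de u(t)\|_{\dot H^{s-1}}\le C_s\|\de u(0)\|_{\dot H^{s-1}}
\end{equation}
for all $s\ge n/2$ close enough to $n/2$. Together with energy conservation, this gives $(P_{n/2,s})$.

We say that \eqref{gen} satisfies the \emph{null condition} if, for all $p\in N$, $X\in T_pN$ and all $L$ with $g^{\alpha\beta}(p)L_\alpha L_\beta=0$,
\begin{equation}\label{null}
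 \de_Xg^{\alpha\beta}(p)L_\alpha L_\beta=0,\qquad B^{\alpha\beta}(p)(X,X)L_\alpha L_\beta=0 .
\end{equation}
A quadratic form that vanishes on the null cone of $g(p)$ is a multiple of $g(p)$. Hence \eqref{null} forces $g/g^{00}$ to be constant. After division by $g^{00}$ and a linear change of variables $(t,x)\mapsto(t,Mx+tx_0)$, the system becomes
\begin{equation}\label{normal}
 \square u+\Gamma(u)(\de_\alpha u,\de^\alpha u)+A^{\alpha\beta}(u)(\de_\alpha u,\de_\beta u)=0 .
\end{equation}
Here $\Gamma$ defines a torsion free connection, and $A^{\alpha\beta}(X,Y)$ is a tensor, antisymmetric both in $\alpha,\beta$ and in $X,Y$. These operations do not affect $(P_{\sigma,s})$. Our main result is the following.

\begin{thm}\label{thm1}
Let $n=2$ and let $N$ be closed. Every system \eqref{gen} belongs to exactly one of the following classes.
\begin{itemize}
\item[(a)] The null condition fails. Then, for every $s>1$ with at most one exception, $(P_{\sigma,s})$ is false for all $\sigma<7/4$. There is no exception if $g$ is constant.
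\item[(b)] The null condition holds and $A\not\equiv0$. Then $(P_{\sigma,s})$ is false for all $s>1$ and $\sigma<5/4$.
\item[(c)] The null condition holds, $A\equiv0$, and $\Gamma$ is not the Levi-Civita connection of a Riemannian metric. Then $(P_{1,s})$ is false for all $s\ge1$.
\item[(d)] The system reduces to the wave map system of a Riemannian metric. Then $(P_{1,s})$ holds for all $s\ge1$ close to $1$.
\end{itemize}
In particular, $(P_{1,s})$ holds for two values of $s>1$ if and only if \eqref{gen} is a wave map system.

Statement \textup{(a)} holds in every dimension $n\ge2$, with $(n+5)/4$ in place of $7/4$.
\end{thm}

The positive statement (d) is \eqref{TT}. What we prove is (a), (b) and (c).

\begin{remark}
The exponents $7/4$, $5/4$ and $1$, and the exponent $2$ for $n=3$, are those of the local theory recalled above. The theorem says that they are attained by \emph{every} system of the respective class: no additional algebraic structure can lower them. For instance, energy conservation does not help. If $\Gamma$ is the Levi-Civita connection of a metric and $\langle A^{\alpha\beta}(X,Y),Z\rangle$ is totally antisymmetric, then \eqref{normal} conserves the energy, but it is in class (b) unless $A\equiv0$.
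\end{remark}

\begin{remark}
A converse has to be formulated through an estimate, because global existence alone does not single out wave maps. On the two dimensional torus, the system
\[
 \square u^1=0,\qquad \square u^2+2\de_\alpha u^1\de^\alpha u^2=0
\]
has global smooth solutions for all smooth data, yet it is in class (c). On the other hand, the linear form of the estimate is no restriction. For $s>n/2$, any global bound $\sup_t\|\de u(t)\|_{\dot H^{s-1}}\le F(\|\de u(0)\|_{\dot H^{s-1}})$ for data of small critical norm implies \eqref{TT} by scaling.
\end{remark}

Part (c) is a consequence of a stronger result, which holds in all dimensions and uses only radial solutions.

\begin{thm}\label{thm2}
Let $n\ge2$, and let $N\subset\R^m$ be any connected embedded manifold. Suppose that $\Gamma$ is not the Levi-Civita connection of a Riemannian metric on $N$. Let $p\in N$, $1<q\le\infty$ and $\ep,T>0$.
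\begin{itemize}
\item[(i)] For every $s>n/2$ there is a smooth radial solution of \eqref{wm} on $[0,T]\times\R^n$, with $u_t(0)=0$ and $u(0,x)=p$ for $|x|\ge\ep$, such that
\[
 \|u(0)\|_{\Bq}\le\ep,\qquad \|u(T)\|_{\dot B^{n/2}_{2,\infty}}\ge\ep^{-1},\qquad
 \|u(T)\|_{\dot H^s}\ge\ep^{-1}\|u(0)\|_{\dot H^s}.
\]
\item[(ii)] There is a radial map $u_0$, smooth for $x\ne0$ and equal to $p$ for $|x|\ge\ep$, with $\|u_0\|_{\Bq}\le\ep$ and the following property. The data $(u_0,0)$ have a smooth solution in $\{|x|>t,\ 0\le t\le T\}$, but for no $t\in\,]0,T]$ does $u(t)-p$ extend to an element of $B^{n/2}_{2,\infty}(\R^n)$.
\end{itemize}
\end{thm}

\begin{remark}
Take $q=2$ and recall \eqref{TT}. For closed $N$ and every $n\geq 2$, it follows that \eqref{wm} is well posed in $H^{n/2}$ exactly when the connection is Riemannian. The restriction $q>1$ cannot be removed, in view of \cite{Ta1}.

Theorem \ref{thm2} also applies with $N$ replaced by an arbitrarily small coordinate ball on which the connection is not Riemannian. So the phenomenon has nothing to do with completeness. Lorentzian targets of nonzero constant curvature are an example.
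\end{remark}

\begin{remark}
For (a) and (b) we concentrate the data on a thin slab, in the scaling of the examples of \cite{L1,Z}, and pass to a limit system. In case (a) the plane waves of the limit system satisfy H\"ormander's asymptotic equation \cite{H}, which is of Hunter--Saxton type \cite{HS}. The point is that the estimate can be contradicted without knowing anything about the dynamics of this equation.

For (c) we superpose the geodesic solutions used in \cite{DG} at widely separated scales. This lets the solution traverse any loop in $N$ along a light ray, at negligible cost in the critical norm. A wave of still higher frequency is then multiplied by the holonomy of the loop. The principle that low frequencies act on high ones by parallel transport is taken from \cite{Tao}; see also \cite{KrS}. The $L^1$ estimates along characteristics are in the spirit of \cite{KT}.
\end{remark}

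\begin{remark}
We do not reach the endpoints $7/4$ and $5/4$. For semilinear equations, ill posedness at the first of these is conjectured in \cite{LW}. We do not know whether the exceptional value in (a) can occur. For $n\ge3$ we leave open which systems \eqref{normal} with $A\not\equiv0$ are well posed in $H^{n/2}$.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

A dilation reduces us to $T=1$. Fix $p\in N$, a chart in which $p=0$, and a nonzero null covector $L$ of $g(p)$. After multiplying by a constant and making a linear change of variables as above, we may assume that $g(0)=g_0$ and $L=(1,-1,0,\dots,0)$. For small $\ell,\mu>0$ put
\[
 \xi=t+x_1,\qquad \eta=\frac{t-x_1}\ell,\qquad y=\frac{(x_2,\dots,x_n)}{\sqrt\ell},\qquad u=\mu w .
\]
Multiplying \eqref{gen} by $\ell/\mu$, we obtain a system $(E_\ell)$ for $w(\xi,\eta,y)$. We use it in two situations.

\smallskip
\emph{Case I: $n\geq 2$ and $\mu=\ell$.} As $\ell\to0$, the coefficients of $(E_\ell)$ converge smoothly, locally in $w$, to those of
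\begin{equation}\label{limI}
 4w_{\xi\eta}-\Delta_yw+c(w)w_{\eta\eta}+b(w_\eta,w_\eta)=0 .
\end{equation}
Here $c(X)=\de_Xg^{\alpha\beta}(0)L_\alpha L_\beta$ is linear and $b=B^{\alpha\beta}(0)L_\alpha L_\beta$ is symmetric. All the other terms carry a factor $O(\sqrt\ell)$.

\smallskip
\emph{Case II: $n=2$, the system is \eqref{normal}, and $\mu=\sqrt\ell$.} Now no term in $w_{\eta\eta}$ or $(w_\eta,w_\eta)$ occurs, and the limit is
\begin{equation}\label{limII}
 4w_{\xi\eta}-w_{yy}+2A_0(w_\eta,w_y)=0,\qquad A_0=A^{02}(0)-A^{12}(0).
\end{equation}
In this case we set $c=0$.

\smallskip
The first lemma transfers the estimate to the limit system. We write $\Delta_h$ for the difference operator of step $h$ in $\eta$, and $Q=\{|\eta|\le1,\ |y|\le1\}$.

\begin{lemma}\label{lemlim}
Assume $(P_{\sigma,s})$ with $s>1$, where $\sigma<(n+5)/4$ in Case I and $\sigma<5/4$ in Case II. Fix an integer $k>s$. Then there are a cutoff $\chi(\eta,y)$ and a constant $C$ with the following property. Let $w$ be a smooth solution of the limit system for $\xi$ in a neighbourhood of $[0,1]$, with $w=0$ for $\eta\le-1$ and $|c(w)|\le1$. Then
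\begin{equation}\label{limest}
 h^{1-s}\|\Delta_h^kw_\eta(1,\cdot)\|_{L^2(Q)}\le C\big\||\de_\eta|^s\big(\chi w(0,\cdot)\big)\big\|_{L^2},\qquad 0<h\le1/k .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi=1$ on $\{|\eta|\le5,\ |y|\le7\}$, with support in $\{|\eta|\le6,\ |y|\le8\}$. For small $\theta>0$ define
\[
 D_R=\{\eta\ge-2,\ \ -10\theta\le\xi+\theta\eta\le1+10\theta,\ \ \xi+\eta+\langle y\rangle\le R\}.
\]
On $D_{20}$ we have $\eta\le25$ and $-35\theta\le\xi\le1+12\theta$. Thus $D_{20}$ is compact, and it lies in the domain of $w$ if $\theta$ is small.

Along $w$, the principal symbol of the limit system is at least $4\theta-\theta^2$ on $d(\xi+\theta\eta)$, and at least $2$ on $d(\xi+\eta+\langle y\rangle)$. So all the faces of $D_R$ are spacelike, except $\eta=-2$. This face plays no role: all the solutions below vanish for $\eta\le-1$, by finite speed of propagation.

Solve $(E_\ell)$ with the Cauchy data of $w$ on the face $\xi+\theta\eta=-10\theta$. By continuous dependence (Appendix, item 1), for small $\ell$ we obtain a solution $w_\ell$ on $D_{20}$, and $w_\ell\to w$ in $C^\infty(D_{20})$. We extend $w_\ell$ by zero for $\eta\le-2$.

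The hyperplane $t=0$ is $\xi=-\ell\eta$. On it, take the Cauchy data of $\mu\chi w_\ell$ as data for \eqref{gen}. We have $\de_t=\de_\xi+\ell^{-1}\de_\eta$, $\de_1=\de_\xi-\ell^{-1}\de_\eta$ and $dx=\ell^{(n+1)/2}d\eta\,dy$. Therefore, for each $r\geq1$,
\begin{equation}\label{datanorm}
 \|u[0]\|_r\le C\mu\,\ell^{-r+(n+1)/4}\Big(\big\||\de_\eta|^r(\chi w(0,\cdot))\big\|_{L^2}+o(1)\Big)
\end{equation}
as $\ell\to0$. The constant $C$ is independent of $w$: since $\mu\to0$, only the differential of the embedding at $p$ enters. For $r=\sigma$ the right side tends to zero, by our assumptions on $\sigma$ and $\mu$. Hence $(P_{\sigma,s})$ provides a smooth solution $u$ on $[0,1]\times\R^n$.

We have $\chi=1$ on $D_5\cap\{t=0\}$, and the bottom face of $D_5$ lies in $\{t<0\}$. By local uniqueness, $u=\mu w_\ell$ on $D_5\cap\{0\le t\le1/2\}$. This set contains $\{t=1/2,\ |\eta|\le2,\ |y|\le1\}$, on which $\xi=1-\ell\eta$.

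Apply \eqref{diff} to $\de_1u(1/2,\cdot)$, with exponent $s-1$ and step $-\ell he_1$, and restrict the $L^2$ norm to $Q$. This gives
\[
 \mu\,\ell^{-1+(n+1)/4}\big(\|\Delta_h^kw_\eta(1,\cdot)\|_{L^2(Q)}+o(1)\big)\le C(\ell h)^{s-1}\|u[1/2]\|_s .
\]
Now use $(P_{\sigma,s})$ and \eqref{datanorm} with $r=s$, and let $\ell\to0$.
\end{proof}

We turn to the plane waves of \eqref{limI}. Let $\Phi_\xi$ be the flow of the ordinary differential equation $4\dot a=-b(a,a)$ in $\R^d$, and set
\[
 J_\xi(a)=\exp\Big(\frac14\int_0^\xi c(\Phi_\tau(a))\,d\tau\Big).
\]
Let $\mathcal D$ be the set of $a$ such that $\Phi_\xi(a)$ exists for $0\le\xi\le1$. It is open. It is also star shaped about $0$, because
\begin{equation}\label{homog}
 \Phi_\xi(\lambda a)=\lambda\Phi_{\lambda\xi}(a).
\end{equation}

\begin{lemma}\label{lemamp}
Under the assumptions of Lemma \ref{lemlim} in Case I, there is a constant $C_s$ such that
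\begin{equation}\label{amp}
 \|D\Phi_1(a)\|\,J_1(a)^{3/2-s}\le C_s\qquad\text{for all }a\in\mathcal D .
\end{equation}
\end{lemma}

\begin{proof}
Given $f\in C_0^\infty(\R;\R^d)$ with values in $\mathcal D$, define $X$ and $w$ by
\[
 X(\xi,\zeta)=\zeta+\int_{-\infty}^\zeta\big(J_\xi(f)-1\big)\,d\zeta',\qquad
 w(\xi,X(\xi,\zeta))=\int_{-\infty}^\zeta\Phi_\xi(f)J_\xi(f)\,d\zeta' .
\]
Then $X_\zeta=J_\xi(f)>0$, $w_\eta(\xi,X)=\Phi_\xi(f)$ and $4X_\xi=c(w)$. Differentiating the second identity in $\xi$, we see that $w$ is a solution of \eqref{limI} independent of $y$.

Fix $a\in\mathcal D$ and a unit vector $e\in\R^d$, and take
\[
 f(\zeta)=\psi_0(\zeta)a+\kappa\,\psi(\zeta)\cos(\omega\zeta)\,e .
\]
Here $0\le\psi_0\le1$ is supported in a short interval around $0$, and $\psi_0=1$ near the support of $\psi\not\equiv0$. For small $\kappa$ the values of $f$ stay in a fixed compact subset of $\mathcal D$. If the interval is short enough, depending only on $a$, then $w=0$ for $\eta\le-1$, $|c(w)|\le1$, and $|X|\le1/2$ on the support of $f$. So Lemma \ref{lemlim} applies.

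In the rest of the proof, constants implicit in $O(\cdot)$ may depend on $a,\psi_0,\psi$, but $C$ and $C'$ do not. Since $w(0,\eta)=\int_{-\infty}^\eta f$ and $s>1$, the right side of \eqref{limest} is at most
\[
 C\omega^{s-1}\big(\kappa\|\psi\|_{L^2}+o(1)\big)\qquad\text{as }\omega\to\infty .
\]

To estimate the left side, put $J=J_1(a)$ and $h=\pi J/\omega$. Let $\eta=X(1,\zeta)$ with $\zeta\in\operatorname{supp}\psi$. Near such points $X_\zeta=J+O(\kappa)$. Thus for $0\le j\le k$ we have $\eta+jh=X(1,\zeta_j)$, where $\omega\zeta_j=\omega\zeta+j\pi+O(\kappa)$. It follows that
\[
 w_\eta(1,\eta+jh)=\Phi_1(a)+(-1)^j\kappa\,\psi(\zeta)\cos(\omega\zeta)\,D\Phi_1(a)e+O(\kappa^2+\kappa/\omega).
\]
Hence the left side of \eqref{limest} is at least
\[
 C'(\omega/J)^{s-1}\kappa\,J^{1/2}\|\psi\|_{L^2}\big(|D\Phi_1(a)e|-O(\kappa)-o(1)\big),\qquad C'>0 .
\]
Let first $\omega\to\infty$ and then $\kappa\to0$.
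\end{proof}

\begin{lemma}\label{lemode}
If \eqref{amp} holds for two different values of $s$, then $b=0$ and $c=0$. If $c=0$ is already known, one value suffices.
\end{lemma}

\begin{proof}
Let $a\in\mathcal D$ and $a'=-\Phi_1(a)$. Since $b$ is quadratic, $\Phi_\xi(a')=-\Phi_{1-\xi}(a)$. Therefore
\[
 a'\in\mathcal D,\qquad D\Phi_1(a')=D\Phi_1(a)^{-1},\qquad J_1(a')=J_1(a)^{-1}.
\]
Multiply \eqref{amp} for $(a,s_1)$ by \eqref{amp} for $(a',s_2)$. We get $J_1(a)^{s_2-s_1}\le C$. Exchanging $s_1$ and $s_2$, we find that $J_1^{\pm1}$ is bounded on $\mathcal D$. This is trivially true if $c=0$. In either case, \eqref{amp} now gives
\[
 \|D\Phi_1(a)^{\pm1}\|\le M,\qquad a\in\mathcal D .
\]

As $\mathcal D$ is star shaped, $|\Phi_1(a)|\le M|a|$ on $\mathcal D$. By \eqref{homog}, $|\Phi_\xi(a)|\le M|a|$ as long as the solution exists. So $\mathcal D=\R^d$, and $D\Phi_\xi(a)=D\Phi_1(\xi a)$ and its inverse are bounded by $M$ for all $\xi\geq0$.

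Differentiate \eqref{homog} at $\lambda=1$, and use $4\de_\xi\Phi_\xi(a)=-D\Phi_\xi(a)b(a,a)$. The result is
\[
 \tfrac{\xi}4\,D\Phi_\xi(a)\,b(a,a)=\Phi_\xi(a)-D\Phi_\xi(a)\,a .
\]
Thus $\xi|b(a,a)|\le8M^2|a|$ for all $\xi>0$, and $b=0$. Then $J_1(a)=e^{c(a)/4}$, which is bounded only if $c=0$.
\end{proof}

Since $p$ and $L$ were arbitrary, Lemmas \ref{lemamp} and \ref{lemode} prove (a) in every dimension.

Next we prove (b). Assume that $(P_{\sigma,s})$ holds for \eqref{normal}, with $\sigma<5/4$ and $s>1$. Fix $e\in\R^d$ and let $\mathcal A$ be the matrix $A_0(\cdot,e)$. Let $\phi,\psi\in C_0^\infty(]-1,1[)$ with $\psi\not\equiv0$, and let $a\in\R^d$. Because $A_0(e,e)=0$, the function
\[
 w=y\,\phi(\eta)e+\Lambda\int_{-\infty}^\eta e^{-\xi\phi(\eta')\mathcal A/2}\psi(\eta')a\,d\eta'
\]
solves \eqref{limII} for every $\Lambda>0$. Insert it in \eqref{limest}, divide by $\Lambda$ and let $\Lambda\to\infty$. We obtain
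\begin{equation}\label{rot}
 h^{1-s}\big\|\Delta_h^k\big(e^{-\phi\mathcal A/2}\psi a\big)\big\|_{L^2(-1,1)}\le C(\psi,a),
\end{equation}
where the right side is independent of $\phi$ and $h$.

First take $\phi$ equal to an arbitrary constant on $\operatorname{supp}\psi$. Then \eqref{rot} shows that $e^{\tau\mathcal A}$ is bounded for $\tau\in\R$. So $\mathcal A$ is diagonalizable over $\mathbb C$, with imaginary eigenvalues. If $\mathcal A\ne0$, there are $\tau>0$ and $a\ne0$ such that $e^{\tau\mathcal A}a=-a$.

Now take $\phi(\eta)=-2\tau\eta/h$ on $\operatorname{supp}\psi$, and put $G=e^{-\phi\mathcal A/2}\psi a$. Then $\Delta_h^kG=(-2)^kG+O(h)$, while $\|G\|_{L^2}$ is bounded below. As $s>1$, this contradicts \eqref{rot} for small $h$.

Hence $\mathcal A=0$ for every $e$, that is, $A^{02}(p)=A^{12}(p)$. The same holds after any rotation of the $x$ plane. Rotating by $\pi$ gives $A^{02}(p)=A^{12}(p)=0$, and rotating by $\pi/2$ gives $A^{01}(p)=0$. So $A\equiv0$, which proves (b).

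Finally, (c) follows from Theorem \ref{thm2}(i) with $q=2$ and the uniqueness of smooth solutions. Indeed, the data in that theorem are constant outside a small ball, so their homogeneous norms control the inhomogeneous ones. \qed

\section{Proof of Theorem \ref{thm2}}

We work in $\R^m$. The covariant derivative of a tangent field $X$ along a curve $\gamma$ has the form $\dot X+S(\gamma)(\dot\gamma,X)$, with $S$ symmetric and bilinear. Extend $S$ smoothly to an open set of $\R^m$ in which $N$ is closed. Then \eqref{wm} reads $\square u+S(u)(\de_\alpha u,\de^\alpha u)=0$. By uniqueness, smooth solutions with data tangent to $N$ remain in $N$.

In this section we put
\[
 \nu=\frac{n-1}2,\qquad \xi=t+|x|,\qquad \eta=t-|x| .
\]
For radial maps the system becomes
\begin{equation}\label{rad}
 u_{\xi\eta}+S(u)(u_\xi,u_\eta)=\frac{\nu}{\xi-\eta}(u_\xi-u_\eta).
\end{equation}
Recall also that $\gamma\circ v$ is a solution whenever $\gamma$ is a geodesic and $\square v=0$.

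We call a smooth radial solution $U$ on $[0,T]\times\R^n$ \emph{admissible} if $U_t(0)=0$, $U(0,x)=p$ for large $|x|$, and $U(0,x)$ equals a constant $p_U$ near $x=0$. A \emph{radius} for $U$ is any $\rho\in\,]0,T/3]$ such that $U(0,x)=p_U$ for $|x|\le3\rho$. We denote by $P_U(t):T_{p_U}N\to\R^m$ the parallel transport along the image under $U$ of the ray $\eta=0$, from time $0$ to time $t$.

The first lemma inserts a geodesic solution of small scale into an admissible solution.

\begin{lemma}\label{glue}
Let $U$ be admissible with radius $\rho$. Let $v_0\in C^\infty(\R^n)$ be radial, supported in $|x|\le1$ and constant near $0$. Let $v$ be the free wave with data $(v_0,0)$, and let $F$ be its radiation field \eqref{radfield}. Let $\gamma$ be a geodesic with $\gamma(0)=p_U$, defined on the closure of the range of $v$.

Then for small $\delta>0$ there is an admissible solution $U^\delta$ with
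\[
 U^\delta(0,x)=U(0,x)+\gamma(v_0(x/\delta))-\gamma(0).
\]
As $\delta\to0$ we have, uniformly for $\rho\le t\le T$ and $|x|\ge t$,
\begin{gather}
 P_{U^\delta}(t)\to P_U(t)\,\Pi,\label{transp}\\
 (U^\delta-U)(t,x)=\delta^\nu\Big[(2t)^{-\nu}F\Big(\frac{t-|x|}\delta\Big)P_U(t)\gamma'(0)+o(1)\Big].\label{prof}
\end{gather}
Here $\Pi$ is the parallel transport along $\gamma$ from $\gamma(v_0(0))$ to $\gamma(0)$.
\end{lemma}

\begin{proof}
For $\xi\le3\rho$, where $U$ is constant, we take $U^\delta=\gamma(v(t/\delta,x/\delta))$. For $\eta\le-\delta$ we take $U^\delta=U$. Write $z=U^\delta-U$. By \eqref{decay},
\begin{equation}\label{smalldata}
 \int_{-\rho}^{\rho}|z_\eta(2\rho,\eta)|\,d\eta\le C\delta^\nu ,
\end{equation}
and $z$ and all its derivatives are $O(\delta^{2\nu})$ in $\{\xi\le3\rho,\ \eta\ge\rho/2\}$.

\emph{Step 1: the strip $R=\{\xi\ge2\rho,\ |\eta|\le\rho,\ t\le T\}$.} Here $\xi-\eta\geq\rho$, and \eqref{rad} can be written as
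\begin{equation}\label{zeq}
 z_{\xi\eta}+S(U+z)(U_\xi+z_\xi,z_\eta)+\frac\nu{\xi-\eta}z_\eta=\mathcal N(\xi,\eta,z,z_\xi).
\end{equation}
The function $\mathcal N$ is smooth, affine in $z_\xi$, and vanishes when $z=z_\xi=0$. We solve the characteristic problem for \eqref{zeq} with the values of $z$ already given on $\xi=2\rho$ and on $\eta=-\rho$. By uniqueness, the solution agrees with the previous definitions where they overlap.

As long as $z$ and $z_\xi$ are small,
\[
 |z_{\xi\eta}|\le C(|z|+|z_\xi|+|z_\eta|).
\]
Let $I(\xi)=\int|z_\eta(\xi,\eta)|\,d\eta$, the integral being over the section of $R$. Then $|z|\le I$. Gronwall's lemma in $\eta$ gives $|z_\xi|\le CI$, and hence
\[
 I(\xi)\le I(2\rho)+C\int_{2\rho}^\xi I .
\]
From \eqref{smalldata}, and then Gronwall's lemma in $\xi$ applied to $z_\eta$, we conclude that
\begin{equation}\label{zbound}
 I+|z|+|z_\xi|\le C\delta^\nu,\qquad |z_\eta(\xi,\eta)|\le C\big(|z_\eta(2\rho,\eta)|+\delta^\nu\big).
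\end{equation}
These bounds close the continuity argument. Thus for small $\delta$ the solution exists and is smooth in all of $R$.

Differentiate \eqref{zeq} in $\xi$, and use the equation to eliminate the mixed derivatives. By induction on $j$ we get
\[
 |\de_\eta\de_\xi^jz|\le C_j(1+|z_\eta|)\,|\de_\xi^jz|+C_j(\delta^\nu+|z_\eta|),
\]
and then $\de_\xi^jz=O(\delta^\nu)$ in $R$ by Gronwall's lemma and \eqref{zbound}.

For $\rho/2\le\eta\le\rho$ we also differentiate \eqref{zeq} in $\eta$. Successively for $j=1,2,\dots$, we obtain a linear ordinary differential equation in $\xi$ for $\de_\eta^jz$, whose coefficients are bounded and whose datum and source are $O(\delta^\nu)$. Therefore all derivatives of $z$ are $O(\delta^\nu)$ in this part of $R$.

\emph{Step 2: the interior.} So far $U^\delta$ is defined on $\Omega=\{\xi\le2\rho\}\cup\{\eta\le\rho\}$, a set which contains the past of each of its points. Let $\beta$ be a smooth function of $t-(|x|^2+\rho^2/64)^{1/2}$, equal to $0$ for $\eta\le\rho/2$ and to $1$ for $\eta\ge3\rho/4$.

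On $\Omega$, the map $U+\beta z$ solves the system with a source term. This source is supported in $\rho/2\le\eta\le3\rho/4$ and is $O(\delta^\nu)$ in $C^\infty$. By continuous dependence, the system with this source and with the data of $U$ has a smooth solution on $[0,T]\times\R^n$, and this solution equals $U+\beta z$ on $\Omega$. For $\eta>3\rho/4$ it solves the system without source, and so it extends $U^\delta$ to the whole slab.

\emph{Step 3: the asymptotics.} For $\xi\le2\rho$, the image of the ray $\eta=0$ lies on $\gamma$, and the parameter goes from $v_0(0)$ to a value $O(\delta^\nu)$. For $\xi\ge2\rho$, both $z$ and $z_\xi$ tend to zero uniformly. This proves \eqref{transp}.

For $-1\le\tau\le0$ put $Z=\delta^{1-\nu}z_\eta(\xi,\delta\tau)$. By \eqref{zeq} and \eqref{zbound},
\[
 Z_\xi+S(U)(U_\xi,Z)+\frac\nu{\xi-\delta\tau}Z=O(\delta+\delta^\nu|Z|).
\]
By \eqref{radfield}, $Z\to(2\rho)^{-\nu}F'(\tau)\gamma'(0)$ at $\xi=2\rho$. Hence $Z\to\xi^{-\nu}F'(\tau)P_U(\xi/2)\gamma'(0)$ uniformly. Integrating in $\tau$ from $-1$, we obtain \eqref{prof}.
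\end{proof}

From now on, fix a radial function $\varphi\in C_0^\infty(\R^n)$ with $0\le\varphi\le1$. We require that $\varphi=1$ for $|x|\le1/2$, $\varphi>0$ for $|x|<1$, and $\varphi=0$ for $|x|\ge1$. Let $C_0$ be the supremum of the modulus of the free wave with data $(\varphi,0)$.

\begin{lemma}\label{move}
Let $U$ be admissible with radius $\rho$. Take a broken geodesic from $p_U$ to a point $p'$, and let $H:T_{p'}N\to T_{p_U}N$ be the backward parallel transport along it. Then for every $\ep>0$ there is an admissible $W$ with $p_W=p'$, such that $W(0)=U(0)$ for $|x|\ge\rho$ and
\[
 \|W(0)-U(0)\|_{\Bq}\le\ep,\qquad \sup_{\rho\le t\le T}\|P_W(t)-P_U(t)H\|\le\ep .
\]
\end{lemma}

\begin{proof}
After subdividing, we may assume that each leg $\gamma:[0,1]\to N$ extends as a geodesic to $[-C_0,C_0]$. By induction it suffices to treat one leg. We apply Lemma \ref{glue} with
\[
 v_0(x)=\frac1K\sum_{j=0}^{K-1}\varphi(2^jx).
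\]
Then $v_0=1$ near $0$, and $|v|\le C_0$. Since $\varphi(2^ix)=1$ on the support of $\varphi(2^jx)$ for $i<j$, we can telescope:
\[
 \gamma(v_0(x))-\gamma(0)=\frac1K\sum_{j=0}^{K-1}G_j(2^jx),\qquad
 G_j=K\Big[\gamma\Big(\frac{j+\varphi}K\Big)-\gamma\Big(\frac jK\Big)\Big].
\]
The $G_j$ are supported in the unit ball and are bounded in $C^\infty$, uniformly in $j$ and $K$. By \eqref{sum}, the $\Bq$ norm of this function is $O(K^{1/q-1})$, and this bound is invariant under dilation. Choose $K$ large, using $q>1$. Then choose $\delta$ small and use \eqref{transp}.
\end{proof}

Fix $s>n/2$ and an integer $k>s$. For $\delta>0$, let $\Delta_h$ now denote the difference operator in $x$ with step $h=\delta e_1/(8k)$, and let
\[
 E_{t,\delta}=\{t+3\delta/4\le|x|\le t+\delta\}.
\]

\begin{lemma}\label{main}
Let $U$ be admissible with radius $\rho$, and let $\ep,M>0$. Then there are $\delta\in\,]0,\rho[$ and an admissible $V$, with $V(0)=U(0)$ for $|x|\ge\rho$, such that
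\begin{gather}
 \|V(0)-U(0)\|_{\Bq}\le\ep,\qquad \|V(0)\|_{\dot H^s}\le2\delta^{n/2-s},\label{up}\\
 \|\Delta_h^kV(t)\|_{L^2(E_{t,\delta})}\ge M\delta^{n/2},\qquad \rho\le t\le T.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
For a unit vector $e\in T_pN$ put $\gamma(\tau)=\exp_p(\kappa\tau e)$. Fix $\kappa>0$ so small that, for every such $e$, the geodesic $\gamma$ is defined on $[-C_0,C_0]$ and
\[
 \|\gamma(\varphi)-p\|_{\Bq}\le\ep/2,\qquad \|\gamma(\varphi)-p\|_{\dot H^s}\le1 .
\]

Since the connection is not Riemannian, there are broken geodesic loops at $p$ whose parallel transport has arbitrarily large norm (Appendix, item 4). Moreover, the maps $P_U(t)$, $0\le t\le T$, are injective with a uniform lower bound. Join $p_U$ to $p$ by a fixed broken geodesic, follow it by one of these loops, and apply Lemma \ref{move}. For any given $M'$ we obtain an admissible $W$ and a unit vector $e$ such that $p_W=p$, $W(0)=U(0)$ for $|x|\ge\rho$, and
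\[
 \|W(0)-U(0)\|_{\Bq}\le\ep/2,\qquad |P_W(t)e|\ge M'\quad\text{for }\rho\le t\le T .
\]

Let $V=W^\delta$ be given by Lemma \ref{glue}, with $v_0=\varphi$ and the geodesic $\gamma$. For small $\delta$, \eqref{up} holds by scaling. To prove \eqref{low}, note that $\Delta_h^kW=O(\delta^k)=o(\delta^\nu)$. Therefore \eqref{prof} gives, uniformly for $\rho\le t\le T$,
\[
 \delta^{-n}\|\Delta_h^kV(t)\|^2_{L^2(E_{t,\delta})}\to c_0\,\kappa^2|P_W(t)e|^2,
\]
where
\[
 c_0=4^{-\nu}\int_{S^{n-1}}\int_{-1}^{-3/4}\Big|\sum_{j=0}^k(-1)^j\binom kjF\Big(\tau-\frac{j\omega_1}{8k}\Big)\Big|^2d\tau\,d\omega .
\]
This constant depends only on $\varphi$, $n$ and $k$.

We claim that $c_0>0$. Recall that $F=0$ on $]-\infty,-1]$. If the inner sum vanished identically for some $\omega_1>0$, we would find step by step that $F=0$ on $]-\infty,-3/4]$. This is excluded by item 3 of the Appendix. It remains to choose $M'$ with $\sqrt{c_0}\,\kappa M'>M$, and then $\delta$ small.
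\end{proof}

We can now conclude the proof. For (i), apply Lemma \ref{main} to $U\equiv p$, with $\rho\le\ep$. By \eqref{low} and \eqref{diff},
\[
 \|V(T)\|_{\dot B^{n/2}_{2,\infty}}\ge C^{-1}M,\qquad \|V(T)\|_{\dot H^s}\ge C^{-1}M\delta^{n/2-s}.
\]
In view of \eqref{up}, it suffices to take $M$ large.

For (ii), start from $V_0\equiv p$. Obtain $V_j$ and $\delta_j$ from $V_{j-1}$ by Lemma \ref{main}, with $M=j$ and with $2^{-j}\ep$ in place of $\ep$. Choose the radii so that $\rho_1\le\ep$ and $\rho_{j+1}\le\delta_j/4$.

The data $V_j(0)$ converge to a map $u_0$ with $\|u_0\|_{\Bq}\le\ep$. By finite speed of propagation, $V_i=V_j$ on $\{|x|\ge t+\delta_j/4\}$ for all $i\ge j$. So the $V_j$ define a smooth solution $u$ on $\{|x|>t\}$, with data $(u_0,0)$.

The left side of \eqref{low} involves only points with $|x|\ge t+\delta/2$. Hence, for fixed $t>0$ and all large $j$, every extension $f$ of $u(t)$ satisfies
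\[
 \|\Delta_{h_j}^kf\|_{L^2}\ge j\,\delta_j^{n/2},\qquad h_j=\delta_je_1/(8k).
\]
By \eqref{diff}, $f-p\notin B^{n/2}_{2,\infty}$. \qed

\section{Appendix}

We collect here the standard facts used above.

\smallskip
1) \textsc{The Cauchy problem.} Consider a system of wave equations with scalar principal part, and a smooth solution on a compact lens shaped region with spacelike boundary. This solution is determined by its Cauchy data on the past boundary. If the coefficients, the data and a source term are perturbed slightly in $C^\infty$, then the perturbed problem has a smooth solution on the same region, close in $C^\infty$ to the original one. The same holds on a time slab for solutions which are constant outside a compact set. These facts follow from the classical energy estimates; see \cite[Chapter 6]{H}.

\smallskip
2) \textsc{Besov norms.} Let $P_i$ be the Littlewood--Paley projections, and let $\Delta_hf=f(\cdot+h)-f$. Suppose that $f$ differs from a constant by an $L^2$ function. Then for $0<s<k$,
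\begin{equation}\label{diff}
 \|\Delta_h^kf\|_{L^2}\le C|h|^s\|f\|_{\dot B^s_{2,\infty}}\le C|h|^s\|f\|_{\dot H^s}.
\end{equation}
This follows by summing the bounds $\|\Delta_h^kP_if\|_{L^2}\le C\min(1,2^i|h|)^k\|P_if\|_{L^2}$.

If the functions $G_j$ are supported in the unit ball and bounded in $C^\infty$, then $2^{in/2}\|P_i(G_j(2^j\cdot))\|_{L^2}\le C2^{-|i-j|}$. By Young's inequality,
\begin{equation}\label{sum}
 \Big\|\sum_{j=0}^{K-1}G_j(2^j\cdot)\Big\|_{\Bq}\le CK^{1/q}.
\end{equation}

\smallskip
3) \textsc{Free waves.} Let $\square v=0$ with data $(v_0,0)$, where $v_0$ is smooth, radial and supported in $|x|\le1$. We use the notation of Section 3. For $t\ge0$,
\begin{equation}\label{decay}
 |\de^\alpha v|\le C_\alpha\langle\xi\rangle^{-\nu}\langle\eta\rangle^{-\nu-|\alpha|}.
\end{equation}
There is a smooth function $F$, vanishing for $\eta\le-1$, such that
\begin{equation}\label{radfield}
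 \xi^\nu v\to F(\eta),\qquad \xi^\nu v_\eta\to F'(\eta)\qquad\text{as }\xi\to\infty,
\end{equation}
locally uniformly in $\eta$. This is Friedlander's radiation field; see \cite[Section 6.2]{H}.

Up to a nonzero constant, $F$ is the derivative of order $\nu$, taken from $-\infty$, of the Radon transform
\[
 \mathcal R(\eta)=\int_{x_1=-\eta}v_0 .
\]
It is inverted by the corresponding one sided integral. So if $F$ vanishes on $]-\infty,-3/4]$, then $\mathcal R$ vanishes there too. This does not happen for $v_0=\varphi$, because then $\mathcal R>0$ on $]-1,1[$.

\smallskip
4) \textsc{Holonomy.} Suppose that the parallel transports along all piecewise smooth loops at $p$ are uniformly bounded. They form a group, whose closure is then compact and so preserves a positive definite inner product on $T_pN$. Parallel transport extends this inner product to a parallel Riemannian metric on $N$. Since the connection is torsion free, it is the Levi-Civita connection of this metric.

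Thus a connection which is not Riemannian has loops with arbitrarily large parallel transport. These loops may be taken to be broken geodesics. Indeed, inscribed geodesic polygons converge to a given piecewise smooth loop uniformly together with their velocities, and so their parallel transports converge as well.

\end{document}
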